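# A one-lemma proof of Hadwiger's covering bound up to a factor $O(d\log d)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Campos, van Hintum, Morris and Tiba proved that every convex body $K\subset\mathbb R^d$ is covered by $\exp(-\Omega(d)/L_K^2)\,4^d$ translates of its interior, where $L_K$ is the isotropic constant. Gorodzha recently improved this to $O(2^d d\log d)$ by constructing a fractional cover from an energy-minimising measure and rounding it on a net. We give a short, self-contained proof of both bounds from Fubini's theorem and the Cauchy–Schwarz inequality. It needs no minimising measure, no fractional cover and no net.

## 1. Introduction

A *convex body* is a compact convex set $K\subset\mathbb R^d$ with nonempty interior. Let $N(K)$ be the least number of translates of $\operatorname{int}K$ needed to cover $K$. Hadwiger [3] conjectured that $N(K)\le 2^d$, a value attained by the cube.

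We write $|\cdot|$ for volume and $\log$ for the natural logarithm. Some affine image of $K$ has volume $1$, centroid $0$ and covariance matrix $L_K^2I_d$. This defines the *isotropic constant* $L_K$.

### Previous results

The classical bound $N(K)=O(4^d\sqrt d\log d)$ follows from work of Rogers [6] and Rogers and Shephard [7]. Huang, Slomka, Tkocz and Vritsiou [4] improved it to $e^{-\Omega(\sqrt d)}4^d$. The main theorem of Campos, van Hintum, Morris and Tiba is the following.

**Theorem A** ([1, Theorem 1.2]). *If $K\subset\mathbb R^d$ is a convex body, then, as $d\to\infty$,*
$$N(K)\le \exp\left(-\frac{\Omega(d)}{L_K^2}\right)4^d .$$

Combining this with a deep upper bound on $L_K$, they obtained $N(K)\le\exp(-\Omega(d/(\log d)^8))\,4^d$ [1, Theorem 1.1]. With Klartag and Lehec's solution of the slicing problem [5], Theorem A gives $e^{-\Omega(d)}4^d$.

The best general bound known to me is due to Gorodzha [2, Theorem 2]:
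$$N(K)\le 2^d\bigl(d\log d+d\log\log d+O(d)\bigr). \tag{1}$$
It implies both theorems of [1] just quoted. Its proof avoids the slicing problem and is the simplest previous route to them that I know.

### What is new

We give a simpler proof of Theorem A and of (1), in the following explicit form.

**Theorem 1.** *For every convex body $K\subset\mathbb R^d$ and every $0<\varepsilon<1$,*
$$N(K)\le\left\lceil d\left(\frac{2}{1-\varepsilon}\right)^{d}\log\left(2+\frac2\varepsilon\right)\right\rceil .$$

The contribution is the proof, since the asymptotic bound is Gorodzha's. The whole argument is in Section 2. Section 3 chooses $\varepsilon$ to recover the results above, and Section 4 compares the proofs. An independent appendix gives a short proof of the symmetry estimates of [1], which our covering argument does not need.

## 2. Proof of Theorem 1

**Lemma 2.** *Let $A,B,C\subset\mathbb R^d$ be bounded Borel sets with $A+B\subset C$ and $|C|>0$. For either choice of sign, there is $x\in\mathbb R^d$ such that*
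$$|A\cap(x\pm B)|\ge\frac{|A||B|}{|C|}.$$

*Proof.* We may assume that $m:=|A||B|>0$. Put
$$f_\pm(x)=|A\cap(x\pm B)|=\int_A\mathbf 1_{a\mp B}(x)\,da .$$
By Fubini's theorem,
$$\int f_\pm=m,\qquad \int f_\pm^2=\int_A\int_A\bigl|(a\mp B)\cap(a'\mp B)\bigr|\,da\,da'.$$
The last integrand does not depend on the sign, because the reflection $x\mapsto a+a'-x$ exchanges the two intersections. Since $f_-$ vanishes outside $C$, the Cauchy–Schwarz inequality gives
$$\int f_+^2=\int f_-^2\ \ge\ \frac{m^2}{|C|}=\frac m{|C|}\int f_\pm .$$
Hence neither $f_+$ nor $f_-$ can be strictly less than $m/|C|$ everywhere. ∎

*Proof of Theorem 1.* Let $n$ be the claimed bound, and scale so that $|K|=1$. By convexity, $sK+tK=(s+t)K$ for $s,t\ge0$.

Lemma 2 with the minus sign, $A=B=K$ and $C=2K$ gives $z$ with $|K\cap(z-K)|\ge2^{-d}$. Move the origin to $z/2$, so that
$$S:=K\cap(-K)\quad\text{satisfies}\quad |S|\ge 2^{-d}.$$

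Let $B=(1-\varepsilon)\operatorname{int}K$. Every Borel set $A\subset(1+\varepsilon)K$ satisfies $A+B\subset2K$. By Lemma 2 with the plus sign, some translate of $B$ therefore covers at least the fraction
$$p:=\frac{|B|}{|2K|}=\left(\frac{1-\varepsilon}{2}\right)^d$$
of the volume of $A$. Start with $A=(1+\varepsilon)K$ and apply this $n$ times, each time to the part not yet covered. We obtain translates $x_1+B,\dots,x_n+B$. Since $pn\ge d\log(2+2/\varepsilon)$, the part of $(1+\varepsilon)K$ that they leave uncovered has volume at most
$$(1-p)^n(1+\varepsilon)^d<e^{-pn}(1+\varepsilon)^d\le(\varepsilon/2)^d\le|\varepsilon S|.$$

Now let $y\in K$. The set $y+\varepsilon S$ lies in $(1+\varepsilon)K$ and has larger volume than the uncovered part, so it meets some $x_i+B$. As $-S\subset K$,
$$y\in x_i+B-\varepsilon S\subset x_i+B+\varepsilon K\subset x_i+\operatorname{int}K .$$
The last inclusion holds because $B+\varepsilon K$ is an open subset of $K$. Thus the $n$ sets $x_i+\operatorname{int}K$ cover $K$. ∎

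## 3. Recovering the earlier theorems

**The theorems of [1].** Take $\varepsilon=1/3$. Since $\log 8<3$, we get $N(K)\le 3d\cdot3^d$ in every dimension. For $d\ge30$ we have $\log(3d)\le(\log\frac43-\frac18)d$, and so
$$N(K)\le e^{-d/8}\,4^d\qquad(d\ge30). \tag{2}$$
This already implies [1, Theorem 1.1].

For Theorem A we need only the standard *lower* bound on $L_K$. Put $K$ in the position that defines $L_K$. By Jensen's inequality,
$$e^{-\pi e\,dL_K^2}\le\int_Ke^{-\pi e\|x\|_2^2}\,dx\le\int_{\mathbb R^d}e^{-\pi e\|x\|_2^2}\,dx=e^{-d/2}.$$
Therefore
$$2\pi eL_K^2\ge1. \tag{3}$$
Together, (2) and (3) give
$$N(K)\le\exp\left(-\frac{d}{16\pi e\,L_K^2}\right)4^d\qquad(d\ge30),$$
which proves Theorem A. ∎

**The bound (1).** For $d\ge2$, take $\varepsilon=1/(1+d\log d)$. Then
$$(1-\varepsilon)^{-d}=\left(1+\frac1{d\log d}\right)^d\le e^{1/\log d}=1+O\left(\frac1{\log d}\right)$$
and
$$\log(2+2/\varepsilon)=\log(4+2d\log d)=\log d+\log\log d+O(1).$$
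Substituting into Theorem 1 gives (1). ∎

## 4. Comparison and credit

The proof of Theorem A in [1] uses the Prékopa–Leindler inequality, an induction on the densities of averages of $2^k$ random points, a small-ball estimate and Rogers' covering theorem. Removing $L_K$ from the bound then requires results on the slicing problem. Sections 2 and 3 use none of these.

The closest argument is Gorodzha's proof of (1), which consists of Proposition 1, Lemma 2 and Proposition 3 of [2]. Its steps compare with ours as follows.

| Step in [2] | Here |
|---|---|
| Find a measure minimising an overlap energy, by weak-$*$ compactness and continuity of the covariogram | Not needed |
| Bound the energy below by Cauchy–Schwarz | Lemma 2 |
| Bound the minimiser's potential pointwise by a first-variation argument | Not needed |
| Build a fractional cover from the minimiser by convolution | Not needed |
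| Find a large symmetric subset of $K$ | The other sign of Lemma 2 |
| Build a net by maximal packing and bound its size | Not needed |
| Round the fractional cover greedily on the net, then enlarge | Remove volume greedily, then enlarge |

Two observations make the four omitted steps unnecessary.

1. A greedy step needs only one translate that is good for the *current uncovered set*. It does not need a measure that is good for all points at once. Cauchy–Schwarz, applied to the uncovered set itself, supplies that translate.
2. A single point missed by the enlarged translates forces a whole copy of $\varepsilon S$ to be missed by the smaller ones. So it is enough to keep track of volume, and there is nothing to discretise.

The individual ingredients have precedents. The insight that an overlap energy lets $K+K$ replace $K-K$ in Hadwiger's problem comes from [2]. Lemma 2 is the continuous form of a standard fact in additive combinatorics, based on the pairs $(A,B)$ and $(A,-B)$ having the same additive energy [10, §2.3]. The bound $|S|\ge2^{-d}|K|$ is Stein's [9]. Covering most of the volume and then enlarging goes back to Rogers [6], and greedy covering by volume is studied in [8].

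Gorodzha also proves a sharp bound for the fractional illumination number, with its equality case. We do not reprove that result.

## Appendix. The symmetry estimates of [1]

In [1], Theorem A is deduced from a lower bound on $\max_x|K\cap(x-K)|/|K|$. That bound and its centred version [1, Theorems 1.3 and 4.1] are of independent interest. The next proposition implies both, with $100$ in place of their constants $2^{15}$ and $2^{16}$. The proof keeps the doubling idea of [1] but runs it with entropy, a tool already applied to this question in [4].

We use the following standard facts about the differential entropy $h$.

- The chain rule holds: $h(U,V)=h(V)+h(U\mid V)$.
- An invertible linear map $T$ adds $\log|\det T|$ to the entropy.
- A random vector supported in $E$ has entropy at most $\log|E|$.
- A random vector with covariance $\sigma^2I_d$ has entropy at most $\frac d2\log(2\pi e\sigma^2)$.

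**Proposition 3.** *If the convex body $K\subset\mathbb R^d$ has centroid $0$, then*
$$\frac{|K\cap(-K)|}{|K|}\ge\exp\left(\frac d{100L_K^2}\right)2^{-d}.$$

*Proof.* After a linear map, $K$ has volume $1$ and covariance $L_K^2I_d$. The function $\varphi(v)=|K\cap(2v-K)|$ is log-concave by the Brunn–Minkowski inequality. Put $a=\log(2^d\varphi(0))$. We must show that $a\ge d/(100L_K^2)$.

Let $U,U'$ be independent, with mean zero and a common bounded density supported in $K$. Then $V=(U+U')/2$ also has mean zero and a bounded density supported in $K$, and all entropies below are finite. Given $V=v$, the vector $U$ lies in $K\cap(2v-K)$. By the facts above and Jensen's inequality,
$$2h(U)-d\log2=h(U,V)\le h(V)+\mathbb E\log\varphi(V)\le h(V)+\log\varphi(0).$$
That is, $h(V)\ge2h(U)-a$.

Let $M_n$ be the average of $n$ independent uniform points of $K$. Then $h(M_1)=0$, and $M_n$ has covariance $(L_K^2/n)I_d$. Put $c=2\pi eL_K^2$. For every power of two $n$, induction and the covariance bound give
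$$-(n-1)a\le h(M_n)\le\frac d2\log\frac cn .$$
By (3), we can choose such an $n\ge2$ with $u:=n/c\in[2,4)$. On this interval $(\log u)/u\ge(\log2)/2$, so
$$a\ge\frac d{2c}\cdot\frac{\log u}{u}\ge\frac{d\log2}{8\pi eL_K^2}\ge\frac d{100L_K^2}.\qquad∎$$
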